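\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}_{6k,4k-1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Lin--Wang type formula]
{A short proof of the Lin--Wang type formula for the Haefliger invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{the Haefliger invariant, crossing change, generic immersion,
linking number, Thom form}

\begin{abstract}
In this paper we give a short proof of K.~Sakai's formula for the change of
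the Haefliger invariant of a long embedding
$\R^{4k-1}\hookrightarrow\R^{6k}$ under crossing changes. A projection of the
embedding to $\R^{6k-1}$ determines an explicit closed $2k$-form on its
exterior, and the cube of this form vanishes for reasons of dimension. The
formula then follows from Haefliger's original definition by Stokes' theorem
and the signature theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\calK$, $k\ge1$, be the space of \emph{long embeddings}
$\R^{4k-1}\hookrightarrow\R^{6k}$, that is, of smooth embeddings which differ
from the standard one only on a compact set. Their isotopy classes are
classified by the \emph{Haefliger invariant}
$\calH\colon\pi_0(\calK)\xrightarrow{\cong}\Z$ \cite{Haefliger62,Haefliger66}.
When the projection of $f\in\calK$ to $\R^{6k-1}$ is a generic immersion, it
can be used as a knot diagram, whose crossings are the components of the
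self-intersection. Sakai \cite[Theorem~2.5]{Sakai15} expressed the effect of
crossing changes on $\calH$ by linking numbers of the double point set in
$\R^{4k-1}$. His formula parallels that of Lin and Wang \cite{LinWang96} for
the Casson invariant of classical knots.

Two proofs are known to us. The one in \cite{Sakai15} rests on the expression
of $\calH$ by two configuration space integrals and a correction term
\cite{Sakai10}, and follows these three terms while $f$ is flattened onto a
hyperplane. Gauniyal and Turchin
\cite[Theorem~4.1 and \S4.3]{GauniyalTurchin25} deduce the formula from a
stronger result, a Goussarov--Polyak--Viro type formula for $\calH(f)$ itself.
Their work studies how the double point set of a projection changes during an
isotopy, in the presence of Whitney umbrellas and triple points, and it also
uses the compression theorem of Rourke and Sanderson.

In this paper we obtain Sakai's formula directly from Haefliger's definition.
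The difference of two values of $\calH$ is, up to a factor $-6$, the cube of a
linking class on a sphere bundle (Lemma~\ref{lem:cube}). On the exterior of
$f$ we represent the linking class as follows: each sheet of the diagram
contributes half of its Thom form at the points above it, and minus this half
at the points below it. The resulting $2k$-form locally comes from
$\R^{6k-1}$, so its cube is zero. The only term left that depends on the
crossings is a boundary term, and this is the required sum of linking numbers.
The diagram stays fixed throughout. We need no configuration spaces, no moves
of diagrams, and no evaluation on a generator of $\pi_0(\calK)$.

The idea behind Lemma~\ref{lem:cube} is classical. Cup products in the normal
sphere bundle of an embedding go back to Massey \cite{Massey58}, and their use
together with the signature to Haefliger \cite{Haefliger62} and
Bo\'echat--Haefliger \cite{BoechatHaefliger70}. For $k=1$, closely related
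descriptions of $\calH$ are due to Wall \cite{Wall66}, Skopenkov
\cite{Skopenkov08} and Moriyama \cite{Moriyama11}. Our form is a de Rham
version of the vertical cones by which one reads a linking number from a
classical link diagram. What seems to be new is its use to compute the cube.

This paper is organized as follows. The formula is stated in
\S\ref{s:results}. In \S\ref{s:review} we recall Haefliger's definition and
prove Lemma~\ref{lem:cube}. The proof of the formula occupies \S\ref{s:proof}.

\section{Notations and results}\label{s:results}

Cohomology has real coefficients, and boundaries are oriented with the outward
normal first. For disjoint closed oriented $(2k-1)$-manifolds $L,L'$ in
$\R^{4k-1}$ or $S^{4k-1}$, the linking number $lk(L,L')$ is the intersection
number $L\cdot F'$, where $F'$ is a chain bounded by $L'$. It is symmetric,
and in $\R^{4k-1}$ it is the degree of the map $(x,y)\mapsto(y-x)/|y-x|$ on
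$L\times L'$.

Let $p\colon\R^{6k}=\R^{6k-1}\times\R\to\R^{6k-1}$ be the projection. We write
$f\in\calK$ as $f=(g,h)$, and call $f$ a \emph{lift} of $g=p\circ f$. Assume
that $g$ is a \emph{generic immersion}, so that its only multiple points are
transverse double points. They form a closed $(2k-1)$-manifold in $\R^{6k-1}$,
whose components $A_1,\dotsc,A_m$ are the \emph{crossings}. The height $h$
distinguishes the two preimages of a double point. Hence $g^{-1}(A_i)$
consists of a lower copy $L_i^0(f)$ and an upper copy $L_i^1(f)$ of $A_i$.

Orient the normal bundle $\nu$ of $g$ so that $T\R^{4k-1}\oplus\nu$ is
positive in $\R^{6k-1}$. The normal space of $L_i^\epsilon(f)$ in $\R^{4k-1}$
is identified by $dg$ with the fiber of $\nu$ on the other sheet. We orient
$L_i^\epsilon(f)$ so that its tangent space followed by this normal space is
positive. This is Ekholm's orientation \cite{Ekholm01}, the one used in
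\cite{Sakai15}. It depends only on $g$.

For $S\subset\{1,\dotsc,m\}$, the \emph{crossing changes} at $A_i$, $i\in S$,
produce a lift $f_S$ of the same $g$, in which the upper and lower sheets are
exchanged exactly at these crossings. This determines $f_S$ up to isotopy, by
linear interpolation of heights.

\begin{theorem}[{Sakai \cite[Theorem~2.5]{Sakai15}}]\label{thm:main}
Suppose that $f\in\calK$ projects to a generic immersion with crossings
$A_1,\dotsc,A_m$. Every $S\subset\{1,\dotsc,m\}$ satisfies
\begin{align}
 \calH(f)-\calH(f_S)
 &=\frac14\bigl(\Lambda(f)-\Lambda(f_S)\bigr)\label{eq:main1}\\
 &=\frac12\sum_{\substack{(i,\epsilon)<(j,\epsilon')\\
   \text{exactly one of }i,j\text{ in }S}}
   (-1)^{\epsilon+\epsilon'}lk(L_i^\epsilon(f),L_j^{\epsilon'}(f)),
   \label{eq:main2}
\end{align}
where the pairs $(i,\epsilon)$ are ordered lexicographically and
\[
 \Lambda(f):=\sum_{(i,\epsilon)<(j,\epsilon')}
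 (-1)^{\epsilon+\epsilon'}lk(L_i^\epsilon(f),L_j^{\epsilon'}(f)).
\]
\end{theorem}

The sums $\Lambda(f)$ and $\Lambda(f_S)$ involve the same linking numbers, and
a coefficient changes its sign precisely when one of $i,j$ lies in $S$ and the
other does not. So the two right-hand sides agree, and only \eqref{eq:main1}
needs a proof.

\begin{remark}\label{rem:sign}
There are two isomorphisms $\pi_0(\calK)\cong\Z$, and the integral used in
\cite{Sakai15} is identified there with Haefliger's invariant up to sign. We
fix this overall sign in \eqref{eq:H} and prove the theorem with that
convention.
\end{remark}

As in \cite{Sakai15}, the theorem has the following consequences.

\begin{corollary}[\cite{Sakai15}]
The number $\calH(f)-\Lambda(f)/4$ depends only on $p\circ f$. Moreover
$\calH$ is of order $2$, in the sense that
$\sum_{S\subset T}(-1)^{|S|}\calH(f_S)=0$ for every set $T$ of three crossings.
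\end{corollary}

\begin{proof}
The first claim is \eqref{eq:main1}. The contribution of a pair $i,j$ to
\eqref{eq:main2} depends only on $S\cap\{i,j\}$, so its alternating sum over
$S\subset T$ is zero.
\end{proof}

\section{A review of Haefliger's definition}\label{s:review}

\subsection{The Haefliger invariant}

The invariant of a long embedding is that of its closure. Take a large round
ball $B\subset\R^{6k}$ about the origin, containing the nonstandard parts of
the lifts under consideration, and replace $\R^{4k-1}\setminus B$ by a
standard disk in $\R^{4k}\setminus B\subset\R^{6k-1}$. This creates no double
points in the projection and changes no linking numbers. From now on,
therefore, embeddings are maps
$S^{4k-1}\hookrightarrow\R^{6k}\subset S^{6k}=\partial D^{6k+1}$.

\begin{theorem}[{Haefliger \cite{Haefliger62}, \cite[5.16]{Haefliger66}}]
\label{thm:Haefliger}
Any embedding $f\colon S^{4k-1}\hookrightarrow S^{6k}$ is the oriented
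boundary of a compact, normally framed submanifold $V^{4k}\subset D^{6k+1}$ of
signature zero. Let $\lambda\in H^{2k}(V)\cong H^{2k}(V,\partial V)$ assign to
a cycle the linking number of $V$ with the push-off of that cycle along the
first vector of the framing. Then $\lambda^2[V]/2$ depends only on the isotopy
class of $f$, and gives an isomorphism from the group of isotopy classes onto
$\Z$.
\end{theorem}

This is the definition of the invariant, and we use nothing else about it. Our
choice of sign is
\begin{equation}\label{eq:H}
 \calH(f):=-\tfrac12\lambda^2[V].
\end{equation}

We take $V$ radial near its boundary. Let $Z\to V$ be the normal
$S^{2k}$-bundle, embedded in $D^{6k+1}$ by means of a tubular neighborhood. An
orientation of the fibers of $\partial Z$ determines one of $D^{6k+1}$, and
hence one of all the fibers of $Z$. We orient $Z$ by base and fiber. The
\emph{linking class} $\kappa_V\in H^{2k}(D^{6k+1}\setminus V)$ is given by the
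linking number with $V$, signed so that its value on the fibers is $1$. Thus
$\lambda=\pm\sigma^*\kappa_V$ for the section $\sigma\colon V\to Z$ given by
the first vector of the framing.

\subsection{The difference of two values as a cube}

Let $f$ and $f'$ be embeddings joined by a regular homotopy, stationary near
its ends, and choose $V$ and $V'$ for them as above. Together with the trace
of the homotopy they form an immersed closed oriented manifold
\[
 M=V\cup(S^{4k-1}\times[0,1])\cup(-V')\looparrowright
 D^{6k+1}\cup(S^{6k}\times[0,1])\cup D^{6k+1}=S^{6k+1}.
\]
Let $\xi$ be its normal bundle and $\rho\colon Y\to M$ the sphere bundle of
$\xi$. We orient the fibers over the cylinder, and then over $V$ and $V'$ as
above. The oriented manifold $Y$ contains $Z$ and $-Z'$.

\begin{lemma}\label{lem:cube}
If $\kappa\in H^{2k}(Y)$ restricts to $\kappa_V$ on $Z$ and to $\kappa_{V'}$
on $Z'$, then
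\[
 \kappa^3[Y]=-6\bigl(\calH(f)-\calH(f')\bigr).
\]
\end{lemma}

\begin{proof}
By Mayer--Vietoris, $H^j(M)\cong H^j(V)\oplus H^j(V')$ for $1<j<4k-1$, and the
intersection form of $M$ is the orthogonal sum of those of $V$ and $-V'$. So
$M$ has signature zero. Since $\xi$ is trivial over $V$ and $V'$, its
Pontryagin classes $p_j(\xi)$ vanish for $0<j<k$. Since $TM\oplus\xi$ is
stably trivial, the total Pontryagin class of $M$ is $1-p_k(\xi)$. The
coefficient of $p_k$ in Hirzebruch's polynomial $L_k$ is nonzero, so the
signature theorem \cite[\S19]{MilnorStasheff74} gives $p_k(\xi)[M]=0$.

Let $e$ be the Euler class of the tangent bundle along the fibers of $Y$. This
bundle has rank $2k$ and is stably isomorphic to $\rho^*\xi$, whence
$e^2=\rho^*p_k(\xi)$ \cite[\S15]{MilnorStasheff74}. The value of $e$ on a
fiber is $2$. By the Gysin sequence, $\kappa=\frac12e+\rho^*\ell$ for some
$\ell\in H^{2k}(M)$. Expanding the cube and integrating along the fibers, we
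get
\[
 \kappa^3[Y]=\tfrac14p_k(\xi)[M]+3\ell^2[M]=3\ell^2[M].
\]
The remaining vectors of the framing of $V$ show that $\sigma^*e=0$. Thus
$\ell|_V=\sigma^*\kappa_V=\pm\lambda$, and likewise $\ell|_{V'}=\pm\lambda'$.
Therefore
$\ell^2[M]=\lambda^2[V]-\lambda'^2[V']=-2(\calH(f)-\calH(f'))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

Fix two lifts $f=(g,h)$ and $f'=(g,h')$ of a generic immersion
$g\colon S^{4k-1}\looparrowright\R^{6k-1}$. Whatever is said about $f$ applies
also to $f'$. Number the components of the double point set as
$K_1,\dotsc,K_{2m}\subset S^{4k-1}$, and let $K_{\bar a}$ be the other
component with the same image as $K_a$. Put $s_a=s_a(f)=+1$ if $K_a$ is an
upper component for $f$, and $s_a=-1$ if it is a lower one. Then
\begin{equation}\label{eq:Lambda}
 \Lambda(f)=\sum_{a<b}s_as_b\,lk(K_a,K_b).
\end{equation}

\subsection{Tubular neighborhoods}

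Let $\pi\colon P\to S^{4k-1}$ be the closed disk bundle of radius $r$ in
$\nu$, and define $G\colon P\to\R^{6k-1}$ by $G(y):=g(\pi y)+y$. Put
\[
 N:=\{(y,t)\in P\times\R\mid |y|^2+t^2\le r^2\},\qquad
 j_f(y,t):=(G(y),h(\pi y)+t)\in\R^{6k}.
\]
Choose open tubular neighborhoods $U_a$ of the $K_a$ with disjoint closures,
and set $P_a:=\pi^{-1}(U_a)$. We fix $r$ so small that, for both lifts,
\begin{enumerate}[(a)]
\item $G$ is an immersion and $j_f\colon N\to\R^{6k}$ is an embedding;
\item if $G(y)=G(y')$ and $y\ne y'$, then $(y,y')\in P_a\times P_{\bar a}$ for
some $a$, and $h(\pi y)-h(\pi y')$ has the sign $s_a$.
\end{enumerate}
Here (a) is the tubular neighborhood theorem. For (b), note that $G$ is
injective near each point of the zero section. So as $r\to0$, the pairs
$(y,y')$ can accumulate only at pairs of distinct points of $S^{4k-1}$ with
the same image under $g$. By (b), $G$ embeds each $P_a$ and is at most
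two-to-one. We orient $P$ by $G$.

\subsection{Thom forms and linking numbers}

The forms in this subsection do not depend on the lift. Let $\theta$ be a Thom
form of $P$ \cite[\S6]{BottTu82}: a closed $2k$-form, supported in $\Int P$,
with integral $1$ on each fiber. For every closed $(4k-1)$-form $\zeta$ on $P$,
\begin{equation}\label{eq:Thom}
 \int_P\zeta\wedge\theta=\int_{S^{4k-1}}\zeta .
\end{equation}
Write $\theta_y$ for the value of $\theta$ at $y$, carried to $G(y)$ by the
isomorphism $dG_y$. The sum over the sheets
\[
 \Theta_q:=\sum_{y\in G^{-1}(q)}\theta_y\qquad(q\in\R^{6k-1})
\]
is a smooth closed form with compact support. By (b),
\[
 G^*\Theta=\theta+\sum_a\eta_a ,
\]
where $\eta_a$ is a closed form with compact support in $P_a$. It is the
pull-back to $P_a$ of the Thom form of the other sheet $g(U_{\bar a})$. The
map $g|_{U_a}$ meets that sheet transversely along $K_a$. Hence
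$\eta_a|_{U_a}$ is a compactly supported Poincar\'e dual of $K_a$ in $U_a$,
for the orientation of \S\ref{s:results}.

Since $H^{2k}(P)=0$, we can choose $\alpha_a$ on $P$ with $d\alpha_a=\eta_a$.
Put
\[
 Q_{ab}:=\int_P\alpha_a\wedge\eta_b\wedge\theta .
\]

\begin{lemma}\label{lem:link}
If $a\ne b$, then $Q_{ab}=lk(K_a,K_b)$.
\end{lemma}

\begin{proof}
The form $\alpha_a$ is closed on $P_b$, so $\alpha_a\wedge\eta_b$ is closed on
$P$. Let $F$ be a chain in $S^{4k-1}$ bounded by $K_b$. By \eqref{eq:Thom},
\[
 Q_{ab}=\int_{U_b}\alpha_a\wedge\eta_b=\int_{K_b}\alpha_a
 =\int_F\eta_a=K_a\cdot F.\qedhere
\]
\end{proof}

The sphere bundle $\Sigma:=\partial N$ is the union of two halves
$\{\pm t\ge0\}$, each of which projects bijectively onto $P$. Orient the
fibers of $\Sigma$ so that this projection preserves the orientation on the
upper half. It then reverses the orientation on the lower half. We use the
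same letter for a form on $P$ and for its pull-back to $\Sigma$. Thus every
$(6k-1)$-form $\zeta$ on $P$ satisfies
\begin{equation}\label{eq:halves}
 \int_\Sigma\zeta=0,\qquad\int_\Sigma\sgn(t)\,\zeta=2\int_P\zeta .
\end{equation}
Because $\theta$ vanishes near the equator $\{t=0\}=\partial P$, the form
\[
 \psi:=\tfrac12\sgn(t)\,\theta
\]
on $\Sigma$ is smooth and closed. Its integral on each fiber is $1$.

\subsection{A closed form on the exterior}

Let $C:=S^{6k}\setminus j_f(\Int N)$. We identify $\partial C$ with $\Sigma$
by $j_f$, and orient $C$ so that $\partial C=\Sigma$. Since $j_f$ and $j_{f'}$
have the same Jacobian determinant, the exteriors of the two lifts are
oriented by the same orientation of $S^{6k}$. Set
\[
 \alpha:=\frac12\sum_as_a\alpha_a,\qquad
 \eta:=d\alpha=\frac12\sum_as_a\eta_a .
\]

\begin{proposition}\label{prop:form}
There is a closed $2k$-form $\omega$ on $C$ such that
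$\omega|_\Sigma=\psi+\eta$, and such that $c:=\int_C\omega^3$ is the same
number for $f$ and for $f'$.
\end{proposition}

\begin{proof}
At a point $(q,z)\in\R^{6k-1}\times\R$ of $C$ define
\begin{equation}\label{eq:omega}
 \omega_0:=\frac12\sum_{y\in G^{-1}(q)}\sgn\bigl(z-h(\pi y)\bigr)\,p^*\theta_y .
\end{equation}
A summand can jump only on $j_f(\supp\theta\times\{0\})$, which is disjoint
from $C$. So $\omega_0$ is locally the pull-back by $p$ of a smooth closed
form on an open subset of $\R^{6k-1}$. In particular
\[
 d\omega_0=0\qquad\text{and}\qquad\omega_0^3=0,
\]
the latter because there is no nonzero $6k$-form on $\R^{6k-1}$.

Consider the point $j_f(y,t)$, where $(y,t)\in\Sigma$. The summand of
\eqref{eq:omega} indexed by $y$ gives $\psi$. Suppose that there is a second
summand, indexed by $y'$, so that $y\in P_a$ for some $a$. By (a), the
vertical segment from $j_f(y,0)$ to $j_f(y,t)$ misses $j_f(y',0)$. Hence the
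sign of this summand is that of $h(\pi y)-h(\pi y')$, which is $s_a$ by (b).
This proves $\omega_0|_\Sigma=\psi+\eta$.

It remains to cut $\omega_0$ off near $\infty\in S^{6k}$. Choose $R$ so that
$j_f(N)$ and $j_{f'}(N)$ lie in $\{|z|<R\}$. For both lifts,
$\omega_0=\pm\frac12p^*\Theta$ on $\{\pm z\ge R\}$. As
$H^{2k}_c(\R^{6k-1})=0$, we have $\Theta=d\beta$ with $\beta$ compactly
supported. Take a smooth function $\mu(z)$ equal to $0$ for $|z|\le R$ and to
$\pm\frac12$ for $\pm z\ge R+1$. Then
\[
 \omega:=\omega_0-d(\mu\,p^*\beta)
\]
vanishes near $\infty$, and so is a closed form on $C$. On $\{|z|\le R\}$ it
equals $\omega_0$, whose cube is zero. On $\{|z|\ge R\}$ it is the same form
for both lifts.
\end{proof}

\subsection{Computation of the cube}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $V$ for $f$ as in \S\ref{s:review}, and extend $j_f$ to a tubular
neighborhood of $V$ \cite[Chapter~4, \S6]{Hirsch76}. Let $W\subset D^{6k+1}$
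be its exterior. Then $\partial Z=\partial C=\Sigma$, and
$\partial W=Z\cup(-C)$ for one of the orientations of $D^{6k+1}$.

By Alexander duality, a class in $H^{2k}(C)$ is determined by its value on a
fiber of $\Sigma$. For $\omega$ this value is $1$, because
$\omega|_\Sigma=\psi+d\alpha$. So $\omega$ represents $\kappa_V|_C$, and hence
extends to a closed form on $W$ representing $\kappa_V$, again denoted by
$\omega$. Stokes' theorem on $W$ gives
\[
 \int_Z\omega^3=\int_C\omega^3=c .
\]

Pull $\psi$ back to a collar of $\Sigma$ in $Z$. On this collar $\omega-\psi$
is closed and restricts to $d\alpha$ on $\Sigma$, so it has a primitive which
restricts to $\alpha$. Cutting the primitive off, we obtain a form $\gamma$ on
$Z$ such that $\gamma|_\Sigma=\alpha$ and such that
$\tilde\omega:=\omega-d\gamma$ equals $\psi$ near $\Sigma$. We have
$\omega^3-\tilde\omega^3
=d\bigl(\gamma\wedge(\omega^2+\omega\wedge\tilde\omega+\tilde\omega^2)\bigr)$,
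so Stokes' theorem on $Z$ gives
\[
 c-\int_Z\tilde\omega^3
 =\int_\Sigma\alpha\wedge(3\psi^2+3\eta\wedge\psi+\eta^2)
 =3\int_P\alpha\wedge\eta\wedge\theta
 =\frac34\sum_{a,b}s_as_bQ_{ab}.
\]
The second equality is \eqref{eq:halves}, since $\alpha$, $\eta$ and
$\psi^2=\theta^2/4$ are pulled back from $P$. By $s_a^2=1$,
Lemma~\ref{lem:link} and \eqref{eq:Lambda},
\begin{equation}\label{eq:Z}
 \int_Z\tilde\omega^3=\Bigl(c-\frac34\sum_aQ_{aa}\Bigr)-\frac32\Lambda(f).
\end{equation}
The same construction for $f'$ yields a form $\tilde\omega'$ on $Z'$, and the
term in parentheses in \eqref{eq:Z} is the same for both lifts.

Finally, join $f$ to $f'$ by the regular homotopy $(g,(1-\tau)h+\tau h')$,
$0\le\tau\le1$, reparametrized to be stationary near its ends. At every time
$\nu\oplus\R$ is a complement to the tangent bundle in $\R^{6k}$. The sphere
bundle of Lemma~\ref{lem:cube} is therefore
\[
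 Y=Z\cup(\Sigma\times[0,1])\cup(-Z'),
\]
glued by $j_f$ and $j_{f'}$. The forms $\tilde\omega$, $\psi$ and
$\tilde\omega'$ on the three pieces make up a smooth closed form on $Y$, whose
class $\kappa$ satisfies the hypothesis of that lemma. The middle piece does
not contribute to $\kappa^3[Y]$, since $\dim\Sigma=6k-1$ forces $\psi^3=0$. By
Lemma~\ref{lem:cube} and \eqref{eq:Z},
\[
 -6\bigl(\calH(f)-\calH(f')\bigr)
 =\int_Z\tilde\omega^3-\int_{Z'}(\tilde\omega')^3
 =-\frac32\bigl(\Lambda(f)-\Lambda(f')\bigr).
\]
For $f'=f_S$ this is \eqref{eq:main1}.
\end{proof}

\end{document}
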